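\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{The compression of the algebraic tori $T_{6p}$ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the problem of representing the elements of the torus $T_n(\F_q)$ by exactly $\varphi(n)$ elements of $\F_q$. We solve it for $n=2^a3^bp^c$, for every prime $p\geq 5$ and every finite field. The encoding and its inverse run in polynomial time, and apply to all but a proportion $1/q$ of the torus.

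For $n=210$, we reduce the number of auxiliary coordinates to $8$.
\end{abstract}

\section{Introduction}
For an integer $n$ and a prime power $q$, the group $T_n(\F_q)$ is the subgroup of order $\Phi_n(q)$ of $\F_{q^n}^*$, where $\Phi_n$ is the cyclotomic polynomial. It is the group of rational points of an algebraic torus $T_n$ of dimension $\varphi(n)$.

Since $\Phi_n(q)$ is close to $q^{\varphi(n)}$, one would like to write its elements with $\varphi(n)$ coordinates instead of $n$. This is the basis of torus-based cryptography \cite{RS}.

An \emph{almost bijection} between two finite sets depending on $q$ is a bijection between two subsets whose complements have proportion $O(1/q)$. We call it \emph{efficient} if the map, its inverse, and membership in the two subsets can be computed deterministically in time polynomial in $n$ and $\log q$. The algorithms may use a model of $\F_{q^n}$ and at most two auxiliary elements of this field. These are fixed once and for all, and are easily found by random choice.

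\begin{question}\label{Q}
For which $n$ is there an efficient almost bijection between $T_n(\F_q)$ and $\F_q^{\varphi(n)}$?
\end{question}

A birational map $T_n\dasharrow\mathbb{A}^{\varphi(n)}$ gives such a parametrisation, and Voskresenskii conjectured that one always exists (see \cite{Vos}, \cite{RS}). Klyachko \cite{Kl} proved this when $n$ has at most two prime divisors, and another proof was given by Florence \cite{Fl}. For $n=6$, explicit formulas give the system CEILIDH of Rubin and Silverberg \cite{RS}.

For general $n$, the torus is known to be stably rational \cite{Vos}. Van Dijk and Woodruff \cite{DW} constructed efficient bijections involving $T_n(\F_q)$ and some auxiliary factors, which makes the compression optimal when many elements are sent together.

In \cite{DGP}, one finds almost bijections between $T_n(\F_q)\times\F_q^s$ and $\F_q^{\varphi(n)+s}$, with $s=2$ for $n=30$, and with a value of $s$ above $20$ for $n=210$. We know of no published answer to Question \ref{Q} for any $n$ with three distinct prime divisors.

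We answer it for all such $n$ which are divisible by $6$.

\begin{theorem}\label{Thm1}
Let $p\geq 5$ be a prime and let $q$ be any prime power. There is an efficient bijection between a subset $W\subset\F_q^{2p-2}$ and a subset $U\subset T_{6p}(\F_q)$, where
$$|W|\geq q^{2p-2}-2q^p,\qquad |U|>\Big(1-\frac1q\Big)\,|T_{6p}(\F_q)|.$$
Consequently, Question \ref{Q} has a positive answer for every $n=2^a3^bp^c$ with $a,b,c\geq 1$.
\end{theorem}

The size of $U$ is thus within $2q^p$ of the largest that an injection into $\F_q^{2p-2}$ can achieve.

\begin{theorem}\label{Thm2}
Let $n=6pp'$, where $p,p'\geq 5$ are distinct primes. There is an efficient almost bijection between $T_n(\F_q)\times\F_q^{2p-2}$ and $\F_q^{\varphi(n)+2p-2}$. In particular, $8$ auxiliary coordinates suffice for $n=210$.
\end{theorem}

The proof identifies $T_{6p}(\F_q)$, up to a small set, with the set of orbits of a Singer subgroup of $\mathrm{PGU}_3(q)$ on the Hermitian curve over $\F_{q^{2p}}$. The surjectivity of the norm then lets us replace this subgroup by a diagonal one, whose orbits are easy to parametrise.

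\begin{remark}
Our maps use square roots and a numbering of the elements of $\F_q$, so they are not birational. We do not prove Voskresenskii's conjecture for these tori. Question \ref{Q} also remains open for the other $n$ having at least three prime divisors.
\end{remark}

\section{The Hermitian curve}
We fix a prime $p\geq5$, which may be equal to the characteristic, and write
$$k=\F_q,\quad K=\F_{q^2},\quad E=\F_{q^3},\quad V=\F_{q^6},\quad F=\F_{q^{2p}},\quad L=\F_{q^{6p}}.$$
Thus $L=E\otimes_kF=V\otimes_KF$.

Let $\tau$ be the automorphism of $L$ which is the identity on $E$ and the $q$-th power on $F$. It has order $2p$. We write $\bar z=\tau^p(z)=z^{q^{3p}}$, and note that $\tau(v)=\bar v$ for $v\in V$.

Powers and linear algebra in $L$ are efficient operations. In particular, Hilbert's Theorem 90 is effective. If $\rho$ generates the Galois group of an extension $M/M'$ inside $L$ and $\Nm_{M/M'}(t)=1$, then the solutions of $z=t\rho(z)$ form an $M'$-line, which is found by solving a linear system.

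We also need definite solutions to two other problems.

\begin{lemma}\label{Lem:Norm}
There are efficient deterministic algorithms for the following tasks.
\begin{enumerate}
\item Given $a\in E^*$, find $z\in V$ with $z\bar z=a$, and with $z\in K$ if $a\in k$.
\item Given the Gram matrix of a non-degenerate Hermitian form over $K$ of rank at most $3$, find an orthonormal basis.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q$ is even, take $z=\sqrt a$. If $q$ is odd, we fix an auxiliary element $\nu\in K$ such that $\nu\bar\nu$ is not a square in $k$; half of $K^*$ has this property. It is then not a square in $E$ either.

We take $z=\sqrt a$ or $z=\nu\sqrt{a/(\nu\bar\nu)}$, according to whether $a$ is a square in $E$ or not. The root lies in $E$, and in $k$ if $a\in k$. Since a non-square is known, the Tonelli--Shanks algorithm \cite[\S7.1]{BS} computes it deterministically.

(2) Let $(u_i)$ be the given basis. One of the vectors $u_i$ or $u_i+\lambda u_j$, with $\lambda$ in a fixed $k$-basis of $K$, is not isotropic, because the trace form of $K/k$ is non-degenerate. Scale the first such vector to norm $1$ using (1), and repeat in its orthogonal complement.
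\end{proof}

On the $3$-dimensional $K$-space $V$, consider the non-degenerate Hermitian form $h(v,v')=\Tr_{V/K}(v\bar{v}')$. We denote by $G\simeq\mathrm{PGU}_3(q)$ the group of its similitudes modulo $K^*$.

The cyclic group $S=L^*/F^*$ is the set of $F$-points of the plane $\mathbb{P}(V)$, so $G$ acts on it. We put
$$\Hc=\{d\in S\mid \Tr_{L/F}(d\,\tau(d))=0\}.$$
If $d=\sum f_iv_i$ with $f_i\in F$ and $v_i\in V$, then
$$\Tr_{L/F}(d\,\tau(d))=\sum_{i,j}f_if_j^q\,h(v_i,v_j).$$
Hence $\Hc$ is invariant by $G$. It is the set of $F$-points of the classical \emph{Hermitian curve} (see \cite{HKT}). We write $\Hc(K)$ for its subset of $K$-points, and $\Hc^\circ=\Hc\setminus\Hc(K)$.

By Lemma \ref{Lem:Norm}, we may fix an orthonormal basis of $V$. We may also fix a basis $(e_0,e_1,e_2)$ in which $h(x,y)=x_0\bar y_2+x_1\bar y_1+x_2\bar y_0$. Coordinates will always refer to this second basis, so that $\Hc$ has equation
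$$d_0d_2^q+d_1^{q+1}+d_2d_0^q=0.$$

\begin{lemma}\label{Lem:Lines}
No point of $\Hc^\circ$ lies on a line defined over $K$.
\end{lemma}

\begin{proof}
The restriction of $h$ to a $2$-dimensional subspace of $V$ has rank $1$ or $2$. In a suitable $K$-basis, the intersection of $\Hc$ with the corresponding line therefore has equation $x^{q+1}=0$ or $x^{q+1}+y^{q+1}=0$. All the solutions are $K$-points, since $z^{q+1}=-1$ implies $z^{q^2-1}=1$.
\end{proof}

The next result selects one point in each $G$-orbit. The normalisation of a determinant with which it starts is the one used for plane polygons in \cite{OST}.

\begin{proposition}\label{Prp:Frame}
There is an efficiently computable map $g\colon\Hc^\circ\to G$ such that $g(\gamma d)=\gamma\,g(d)$ for all $\gamma\in G$ and $d\in\Hc^\circ$.
\end{proposition}

\begin{proof}
Represent a point of $\Hc^\circ$ by $d=(d_0,d_1,d_2)\in F^3$. By Lemma \ref{Lem:Lines}, its coordinates are linearly independent over $K$. Setting $Q=q^2$, the Moore determinant
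$$\Delta(d)=\det\big(d_i^{Q^j}\big)_{0\leq i,j\leq2}$$
is therefore non-zero. For $\lambda\in F^*$ and $\gamma\in\mathrm{GL}(V)$, it satisfies
$$\Delta(\lambda d)=\lambda^{1+Q+Q^2}\Delta(d),\qquad\Delta(\gamma d)=\det(\gamma)\Delta(d).$$
As $p\neq3$, the integer $(Q^3-1)/(Q-1)$ is prime to the order $(Q^p-1)/(Q-1)$ of $F^*/K^*$. We may thus rescale $d$, by a power of $\Delta(d)$, so that $\Delta(d)\in K^*$. This determines $d$ up to $K^*$, and the condition is preserved by $\mathrm{GL}(V)$.

Write $d=\sum_{i=1}^pf_iv_i$, where $(f_i)$ is a fixed $K$-basis of $F$ and $v_i\in V$. The $v_i$ span $V$, again by Lemma \ref{Lem:Lines}. Let $u=(u_1,u_2,u_3)$ be the first triple among them, in the lexicographic order of the indices, which is a basis of $V$.

Multiply the Gram matrix of $u$ by the element of $k^*$ that makes its first non-zero $k$-coordinate equal to $1$. The resulting Hermitian matrix $M_0$ does not change if $d$ is multiplied by an element of $K^*$ or moved by a similitude.

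Applied to $M_0$, Lemma \ref{Lem:Norm} returns a change of basis $A\in\mathrm{GL}_3(K)$ which depends only on $M_0$. The Gram matrix of $uA$ is a multiple of the identity. So the linear map sending the fixed orthonormal basis of $V$ to $uA$ is a similitude, and we define $g(d)$ to be its class in $G$.

Replacing $d$ by $\gamma d$ replaces $u$ by $\gamma u$, up to a common scalar, and leaves $A$ unchanged. This gives the required relation.
\end{proof}

\section{Three prime divisors - The proof of Theorem \ref{Thm1}}
We begin with the two subgroups of $G$ that we want to compare.

\begin{example}\label{Exa:D}\emph{- The diagonal subgroup}\\
Let $D\subset G$ be the group of the classes of $\mathrm{diag}(\lambda,1,\bar\lambda^{-1})$, for $\lambda\in K^*$. It has order $q^2-1$ and normalises the group $N$ of the $q^3$ isometries
$$u_{a,b}\colon\quad e_0\mapsto e_0,\quad e_1\mapsto e_1-\bar ae_0,\quad e_2\mapsto e_2+ae_1+be_0,$$
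where $a,b\in K$ satisfy $b+\bar b+a\bar a=0$.

The set $\Hc(K)$ consists of $[e_0]$ and the $q^3$ points $(b:a:1)$, on which $N$ acts simply transitively. An element of $G$ fixing $[e_0]$ and $[e_2]$ also fixes $[e_1]$, so it belongs to $D$. The stabiliser of $[e_0]$ is therefore $DN$.

Let $\omega$ be the isometry that exchanges $e_0$ and $e_2$ and fixes $e_1$. Put $s_x=1$ for $x=[e_0]$ and $s_x=u_{a,b}\,\omega$ for $x=(b:a:1)$, so that $s_x[e_0]=x$. Every $\gamma\in G$ has a unique expression
\begin{equation}\label{eq:D}
\gamma=\delta\,u\,s_x^{-1},\qquad \delta\in D,\quad u\in N,\quad x\in\Hc(K),
\end{equation}
which is computed by taking $x=\gamma^{-1}[e_0]$.
\end{example}

\begin{example}\label{Exa:Theta}\emph{- The Singer subgroup}\\
The homomorphism $V^*/K^*\to E^*/k^*$ given by $v\mapsto v\bar v$ is surjective. Its kernel $\Theta$ has order $q^2-q+1$. Multiplication by an element of $\Theta$ is a similitude of $h$, so $\Theta$ is a subgroup of both $G$ and $S$, and its two actions on $S$ agree. (The quotient of the Hermitian curve by this group is studied in \cite{CKT}.)

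A point $[v]$ belongs to $\Hc(K)$ if and only if $v\bar v$ has trace zero. The group $\Theta$ acts freely on $\Hc(K)$, and its orbits are therefore indexed by the line
$$M=\{\mu\in E^*/k^*\mid\Tr_{E/k}(\mu)=0\},$$
which has $q+1$ points. Applied to a normalised representative of $\mu$, Lemma \ref{Lem:Norm} gives a definite point $x(\mu)$ in the corresponding orbit. Every $\gamma\in G$ has a unique expression
\begin{equation}\label{eq:Theta}
\gamma=\theta\,s_{x(\mu)}\,\delta\,u,\qquad\theta\in\Theta,\quad\mu\in M,\quad\delta\in D,\quad u\in N.
\end{equation}
To compute it, write $\gamma[e_0]=[v]$, and take $\mu=[v\bar v]$ and $\theta=[v]/x(\mu)$.
\end{example}

In the algorithms below, an orbit is represented by any one of its points. We write $T=T_{6p}(\F_q)$, and first relate this group to the orbits of $\Theta$. The use of a line in the proof is a variant of the parametrisation of $T_6$ in \cite{RS}.

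\begin{proposition}\label{Prp:Torus}
There is a map $\kappa\colon\Theta\backslash\Hc\to T$ whose fibre over $1$ has $q^p+1$ elements and whose other fibres have exactly one. Both $\kappa$ and its inverse on $T\setminus\{1\}$ are efficiently computable.
\end{proposition}

\begin{proof}
Put $r=q^p$. The order of $S$ is the product of the coprime odd integers $r^2+r+1$ and $r^2-r+1$, so $S=S^+\times S^-$ accordingly. The two components $s^\pm$ of an element $s$ are powers of $s$.

The conjugation is the $r^3$-th power, so it is the identity on $S^+$ and the inversion on $S^-$. The subgroup $S^+$ is the image of $\F_{r^3}^*$.

\emph{We first embed $T$ in $S^-$.} We have $r^2-r+1=(q^2-q+1)\,\Phi_{6p}(q)$. This number is prime to $r-1$, and its only possible common prime divisor with $r+1$ is $3$. If $3$ divides $r+1$, then $q\equiv-1\pmod 3$ and $\Phi_{6p}(q)\equiv\Phi_{6p}(-1)=1\pmod3$.

Hence $\Phi_{6p}(q)$ is prime to $|F^*|=r^2-1$, and $T$ maps isomorphically onto the subgroup of order $\Phi_{6p}(q)$ of $S^-$. The inverse is given by raising a representative to an exponent congruent to $0$ modulo $r^2-1$ and to $1$ modulo $\Phi_{6p}(q)$. We identify $T$ with this subgroup.

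\emph{We then study the endomorphism $\alpha(s)=s\,\tau(s)$ of $S$.} Let $\rho=\tau^{p+1}$. It generates $\Gal(L/V)$, and its restriction to $F$ generates $\Gal(F/K)$.

If $\alpha(s)=1$, then $\bar s=s^{-1}$ and $\rho(s)=s$. By Theorem 90 applied to $F/K$, the second relation shows that $s$ has a representative in $V^*$. The first then shows that $s\in\Theta$. Conversely $\Theta\subset\ker\alpha$, since $\tau$ is the conjugation on $V$.

Thus $\ker\alpha=\Theta\subset S^-$. It follows that $\alpha$ is an automorphism of $S^+$ and, by comparing orders, that $\alpha(S^-)=T$.

Preimages under $\alpha$ can be computed. On $S^+$, the map $\alpha$ is a power map with invertible exponent. On $S^-$, we have $\alpha(s)=s/\rho(s)$. An element $t\in T\subset L^*$ satisfies $\Nm_{L/V}(t)=1$, because $\Phi_{6p}(q)$ divides $(q^{6p}-1)/(q^6-1)$. So we can find $z\in L^*$ with $z/\rho(z)=t$, and then $\alpha(z^-)=t$.

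\emph{We finally define $\kappa$.} Let $\Lambda=\{w\in S\mid\Tr_{L/F}(w)=0\}$. By definition $\Hc=\alpha^{-1}(\Lambda)$, so $\alpha$ induces a bijection
$$\Theta\backslash\Hc\longrightarrow\Lambda\cap(S^+\times T).$$
We put $\kappa(\Theta d)=\alpha(d)^-$. The fibre over $t\in T$ is then in bijection with the set of $\F_r$-lines in the kernel of the $\F_r$-linear map
$$\ell_t\colon\F_{r^3}\to F=\F_{r^2},\qquad y\mapsto\Tr_{L/F}(ty).$$
For $t=1$, the kernel has dimension $2$, which gives $r+1$ lines.

Conversely, suppose that $\ell_t$ is not surjective. Its image lies in $\lambda\F_r$ for some $\lambda\in F^*$, so $t'=t/\lambda$ satisfies $\Tr_{L/F}((t'-\bar t')y)=0$ for all $y\in\F_{r^3}$. These elements $y$ span $L$ over $F$, whence $t'=\bar t'$. The class of $t$ thus lies in $S^+\cap S^-$, and $t=1$.

For $t\neq1$, the kernel is therefore a single line $[y]$, found by linear algebra. The orbit $\kappa^{-1}(t)$ is $\alpha^{-1}([y]\,t)$, which we have just shown how to compute.
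\end{proof}

The orbits of $D$ can be parametrised directly. Let
$$Z=\{\zeta\in F^*\mid\Nm_{F/K}(\zeta)=1,\ \zeta\bar\zeta\neq1\}.$$

\begin{proposition}\label{Prp:Diagonal}
There is an injection $Z\to D\backslash\Hc^\circ$ which is efficiently computable, together with its image and its inverse.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Lines}, a point of $\Hc^\circ$ has the form $(x:1:y)$ with $xy\neq0$ and $xy^q+yx^q+1=0$. On the set of all points of $\Hc$ of this form, $D$ acts by $(x,y)\mapsto(\lambda x,\lambda^{-q}y)$. The element $w=xy^q$ is invariant, is different from $0$ and $-1$, and satisfies
\begin{equation}\label{eq:x}
x^{q^2-1}=\frac{(-1-w)^q}{w}.
\end{equation}

Conversely, let $w\in F\setminus\{0,-1\}$. Equation \eqref{eq:x} has a solution $x\in F^*$ if and only if its right side has norm $1$ over $K$, and $x$ is then unique up to $K^*$. Define $y$ by $y^q=w/x$. Then $(yx^q)^q=(-1-w)^q$, so $(x:1:y)\in\Hc$.

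The $q$-th power and the conjugation agree on $K$. The $D$-orbits of these points thus correspond bijectively to the elements $w\neq0,-1$ for which
$$\zeta=\frac{w}{-1-\bar w}$$
has norm $1$ over $K$.

If $\zeta\in Z$, the equation $w+\zeta\bar w=-\zeta$ has the unique solution
$$w=-\frac{\zeta(1-\bar\zeta)}{1-\zeta\bar\zeta},\qquad\text{with}\qquad 1+w=\frac{1-\zeta}{1-\zeta\bar\zeta}.$$
As $\zeta\neq0,1$, we have $w\neq0,-1$, so $\zeta$ determines one $D$-orbit. This orbit lies in $\Hc^\circ$: at a $K$-point we would have $-1-w=yx^q=\bar w$, whence $\zeta=1$.

The image consists of the orbits for which $\zeta\bar\zeta\neq1$. All the steps are given by explicit formulas or by Theorem 90.
\end{proof}

It remains to pass from one subgroup to the other.

\begin{proposition}\label{Prp:Exchange}
There is an injection $D\backslash\Hc^\circ\to\Theta\backslash\Hc^\circ$ which is efficiently computable, together with its image and its inverse.
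\end{proposition}

\begin{proof}
For every $q\geq2$, we have
$$|\Hc(K)|=q^3+1\leq(q+1)(q^2-1)=|M\times D|.$$
A numbering of $k$ by the integers $0,\dots,q-1$ gives efficient numberings of $M$, of $D\simeq K^*$, and of $\Hc(K)$. For the last one, note that given $a\in K$, the elements $b$ with $b+\bar b+a\bar a=0$ form an affine $k$-line. Let $\iota\colon\Hc(K)\to M\times D$ be the injection which preserves the numbers.

By \eqref{eq:D} and \eqref{eq:Theta}, the rule
$$j(D\,u\,s_x^{-1})=\Theta\,s_{x(\mu)}\,\delta\,u,\qquad\text{where }(\mu,\delta)=\iota(x),$$
defines an injection $j\colon D\backslash G\to\Theta\backslash G$. It is efficiently computable, together with its image and its inverse.

Let $g$ be the map of Proposition \ref{Prp:Frame}, and put $o(d)=g(d)^{-1}d$. The map $o$ is constant on $G$-orbits, and $g(o(d))=1$. Hence, with $\mathcal B=g^{-1}(1)$, the map $d\mapsto(g(d),o(d))$ is a $G$-equivariant bijection $\Hc^\circ\to G\times\mathcal B$, whose inverse is given by the action. It induces efficient bijections
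$$D\backslash\Hc^\circ\simeq(D\backslash G)\times\mathcal B,\qquad\Theta\backslash\Hc^\circ\simeq(\Theta\backslash G)\times\mathcal B.$$
The required injection is $j\times\mathrm{id}_{\mathcal B}$. The set $\mathcal B$ itself never has to be parametrised.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Identify $\F_q^{2p-2}$ with $K^{p-1}$, and let $(f_1,\dots,f_p)$ be a $K$-basis of $F$. The map
$$(a_2,\dots,a_p)\longmapsto\zeta=(f_1+a_2f_2+\dots+a_pf_p)^{q^2-1}$$
is an injection of $K^{p-1}$ into the kernel of $\Nm_{F/K}$. Its image is recognised, and its inverse computed, by Theorem 90.

The elements of this kernel which are not in $Z$ form a group of order
$$\gcd\Big(q^p+1,\ \frac{q^p+1}{q+1}\cdot\frac{q^p-1}{q-1}\Big)=\frac{q^p+1}{q+1},$$
since $(q^p-1)/(q-1)\equiv1\pmod{q+1}$. We discard the points of $K^{p-1}$ which are sent to this group.

To the remaining points, we apply the injections of Propositions \ref{Prp:Diagonal} and \ref{Prp:Exchange}, and obtain orbits of $\Theta$. We discard the points, at most $q^p+1$ in number, whose orbit lies in $\kappa^{-1}(1)$. Let $W$ be the set of those that are left.

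By Proposition \ref{Prp:Torus}, composing with $\kappa$ gives a bijection from $W$ to a subset $U\subset T$. Each step can be reversed efficiently, and the image of each step can be recognised, so this bijection is efficient.

The number of discarded points is at most $\frac43(q^p+1)\leq2q^p$. Moreover
$$|T|=\frac{q^{2p}-q^p+1}{q^2-q+1}<\frac{q^{2p}}{q^2-q+1}.$$
Since $p\geq5$, we have $2q^{2-p}\leq q^{-2}$, and therefore
$$\frac{|U|}{|T|}>\Big(1-\frac1{q^2}\Big)\Big(1-\frac1q+\frac1{q^2}\Big)>1-\frac1q.$$

Finally, let $n=2^a3^bp^c$ and $m=n/6p$. Then $\Phi_n(x)=\Phi_{6p}(x^m)$, so $T_n(\F_q)=T_{6p}(\F_{q^m})$ and $\varphi(n)=m(2p-2)$. It suffices to apply the above construction over $\F_{q^m}$.
\end{proof}

\section{Four prime divisors - The proof of Theorem \ref{Thm2}}
We now follow the method of \cite{DW} and \cite{DGP}, with Theorem \ref{Thm1} in place of the parametrisation of $T_6$. Let $n=6pp'$ and $H=T_{6p}(\F_{q^{p'}})$. This is a cyclic group of order $\Phi_{6p}(q^{p'})=\Phi_n(q)\,\Phi_{6p}(q)$.

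\begin{lemma}\label{Lem:Split}
There is an efficient bijection $\beta\colon T_n(\F_q)\times T_{6p}(\F_q)\to H$.
\end{lemma}

\begin{proof}
The integer $\Phi_n(q)$ divides $(q^n-1)/(q^{6p}-1)$, which is congruent to $p'$ modulo $\Phi_{6p}(q)$. So $p'$ is the only prime that may divide both orders. On the prime-to-$p'$ components we define $\beta$ to be the multiplication, which is inverted by taking powers.

Let $A$ and $B$ be the $p'$-parts of $\Phi_n(q)$ and $\Phi_{6p}(q)$. We fix, as a second auxiliary element, a generator $\eta$ of the Sylow $p'$-subgroup of $H$. On the $p'$-components, we put
$$\beta(\eta^{Bi},\eta^{Aj})=\eta^{Bi+j},\qquad0\leq i<A,\quad0\leq j<B.$$
Discrete logarithms in this subgroup are computed in time polynomial in $p'$ and $\log q$ by the algorithm of \cite{PH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\psi\colon W\to U$ and $\psi'\colon W'\to U'$ be the bijections of Theorem \ref{Thm1} over $\F_q$ and over $\F_{q^{p'}}$. As $p'$ is odd, the same auxiliary element $\nu$ serves for both. We consider the map
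$$(t,a)\longmapsto\psi'^{-1}\big(\beta(t,\psi(a))\big)\ \in\ \F_{q^{p'}}^{2p-2}\simeq\F_q^{\varphi(n)+2p-2},$$
defined on the pairs with $a\in W$ and $\beta(t,\psi(a))\in U'$. It is an efficient bijection onto its image, and it remains to estimate the sizes.

The formula for $|T|$ above gives $x^{2p-2}\leq\Phi_{6p}(x)\leq2x^{2p-2}$ for every integer $x\geq2$. The condition $a\in W$ fails for a proportion at most $2q^{2-p}$ of the pairs. The second condition excludes at most $q^{-p'}|H|$ further pairs, that is, a proportion at most $2q^{-p'}$. The sum of these two proportions is less than $1/q$.

The image thus has at least $(1-1/q)\,\Phi_n(q)\,q^{2p-2}$ elements. Since $q^{2p-2}\geq|U|>(1-1/q)\,\Phi_{6p}(q)$, this number is at least
$$\Big(1-\frac1q\Big)^2|H|\ \geq\ \Big(1-\frac2q\Big)\,q^{(2p-2)p'}.$$
The map is therefore an almost bijection. The case $n=210$ is obtained with $p=5$ and $p'=7$.
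\end{proof}

\end{document}
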